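\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dep}{depth}

\title[A short proof of the Gu\'eritaud--Kassel theorem]{A short proof of the Gu\'eritaud--Kassel theorem on maximally stretched laminations}
\author{Claude}
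\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $j$ and $\rho$ be two isometric actions of a group on~$\HH^n$, with $j$ geometrically finite.
A theorem of Gu\'eritaud and Kassel describes, in terms of geodesic laminations, the set where all equivariant maps of least Lipschitz constant~$C$ must stretch the most.
We give a short proof, which allows cusps and torsion and uses only classical hyperbolic geometry.
Its main step is a direct proof of an equivariant Kirszbraun--Valentine theorem for arbitrary discrete groups.
We also correct one point of the original result: for $C=1$, the lamination cannot always be chosen invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $n\geq 2$ and write $G=\PO(n,1)$ for the isometry group of~$\HH^n$.
Throughout, $j,\rho:\Gamma_0\to G$ are two representations of a discrete group, $j$ is injective with discrete image, and $M:=j(\Gamma_0)\backslash\HH^n$.
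We abbreviate $j(\gamma)\cdot x$ to $\gamma x$.
A set is \emph{invariant} if $j(\Gamma_0)$ preserves it, and a map $f$ is \emph{equivariant} if $f(\gamma x)=\rho(\gamma)f(x)$ for all $\gamma$ and~$x$.
Extending work of Thurston \cite{Th} on surfaces, Gu\'eritaud and Kassel \cite{GK} determined where the best equivariant Lipschitz maps are forced to stretch the most.
The aim of this paper is to give a short proof of their theorem.

\subsection{The stretch locus}

Let $C=C(j,\rho)$ be the infimum of the Lipschitz constants of equivariant maps $\HH^n\to\HH^n$, and $\F$ the set of equivariant maps that attain it.
Let $\Lip_x(f)$ be the infimum of the Lipschitz constants of~$f$ on neighborhoods of~$x$.
The \emph{stretch loci} of a map $f\in\F$ and of the pair $(j,\rho)$ are
\[
E_f:=\{x\in\HH^n \mid \Lip_x(f)=C\}\qquad\text{and}\qquad E:=\bigcap_{f\in\F}E_f .
\]
As in \cite{GK}, we call $\rho$ \emph{cusp-deteriorating} if $\rho(\gamma)$ is elliptic (possibly trivial) whenever $j(\gamma)$ is parabolic.
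A \emph{$k$-dimensional geodesic lamination} is a nonempty family of pairwise disjoint $k$-planes which is closed in the space of $k$-planes of~$\HH^n$; we identify it with its union, and omit the dimension when $k=1$.
A family of planes is \emph{maximally stretched} if every $f\in\F$ multiplies all distances by~$C$ on each of these planes.

\begin{theorem}\label{thm:main}
Suppose that $j$ is geometrically finite, $C<+\infty$, and $\F\neq\emptyset$.
\begin{enumerate}
\item The set $E$ is nonempty, unless perhaps $C=1$ and $\rho$ is not cusp-deteriorating.
\item Some $f_0\in\F$ satisfies $E_{f_0}=E$.
\item If $C>1$, then $E$ is a maximally stretched geodesic lamination.
If $C=1$ and $\rho$ is cusp-deteriorating, then $E$ contains a maximally stretched $k$-dimensional geodesic lamination, for some $k\geq 1$.
\item In both cases of {\rm(3)}, the image of $E$ in~$M$ is compact and lies in the convex core.
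\end{enumerate}
\end{theorem}

\subsection{A correction in the case $C=1$}

Theorem~\ref{thm:main} is \cite[Th.\,1.3]{GK}, with one difference.
For $C=1$, it says that the image of the lamination lies in a compact part of the convex core, whereas in \cite{GK} this image is said to be itself compact.
Here is what we prove in that case.

\begin{proposition}\label{prop:C=1}
In the setting of Theorem~\ref{thm:main}, suppose that $C=1$ and $\rho$ is cusp-deteriorating.
Then $E$ contains a nonempty, invariant family $\LL$ of pairwise disjoint $k$-planes, for some $k\geq 1$.
Its closure $\overline{\LL}$ in the space of $k$-planes lies in~$E$, is maximally stretched, and has compact image in~$M$.
If $k\geq n-1$, in particular if $n=2$, then $\overline{\LL}$ is a lamination.
\end{proposition}

Any nonempty closed subfamily of~$\LL$ is a lamination as in Theorem~\ref{thm:main}.(3).
The family $\LL$ is the one used in \cite{GK}, where compactness of the image comes from the assertion \cite[Rem.\,5.7]{GK} that $\LL$ is closed.
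Whenever that assertion holds, Proposition~\ref{prop:C=1} gives the same conclusion.
But it fails in general, and no other invariant family can take the place of~$\LL$.

\begin{proposition}\label{prop:example}
For $n=4$, there is a pair $(j,\rho)$ with $j$ convex cocompact, $C=1$, and $\F\neq\emptyset$, such that $E$ contains no invariant, maximally stretched geodesic lamination of any dimension $k\geq 1$.
\end{proposition}

Neither the argument of \cite{GK} nor ours decides whether, for $C=1$ and $n\geq 3$, one can always find a \emph{noninvariant} lamination whose image is closed rather than just relatively compact.

\subsection{Equivariant extension of Lipschitz maps}

We deduce Theorem~\ref{thm:main} from the following result, in which $j$ need not be geometrically finite.

\begin{theorem}\label{thm:ext}
Let $A\subset\HH^n$ be a nonempty invariant set and let $C_0\geq 1$.
Every equivariant $C_0$-Lipschitz map $\varphi:A\to\HH^n$ extends to an equivariant $C_0$-Lipschitz map $\HH^n\to\HH^n$.
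\end{theorem}

For trivial~$\Gamma_0$ this is the Kirszbraun--Valentine theorem \cite{Ki,Va,LS}.
For geometrically finite~$j$ it is \cite[Th.\,1.6.(1)]{GK}, which is obtained there at the end, from the description of the stretch locus.
An invariant extension theorem for Hilbert spaces was proved by other means in \cite{CSS}.

Our simplification comes from reversing the order of \cite{GK}.
We prove Theorem~\ref{thm:ext} first, one orbit at a time, by looking at a longest maximally stretched pair of points.
It follows that a point can be excluded from~$E$ by an inequality on its orbit alone (Lemma~\ref{lem:criterion}).
Applied in a small ball, this criterion gives the local structure of~$E$; applied in a horoball, it gives compactness.
We thus have no need for the extension theorem for amenable groups \cite[Prop.\,3.9]{GK}, the surgery of maps in the cusps \cite[Prop.\,4.16]{GK}, word length estimates, barycenters of more than two points, or torsion-free subgroups.
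One computation (Lemma~\ref{lem:balanced}) serves for Theorem~\ref{thm:ext}, for the case $C>1$, and for the case $C=1$.

Several ingredients are borrowed, and are reproved below.
Minimizing the worst ratio and then comparing Gram matrices is the classical route to Kirszbraun's theorem: see \cite{Sc,LS} and \cite[\S\,1]{Gu}.
From \cite{GK} we take the ideas of averaging to get an optimal map, of projecting to the convex core, and of looking at the image of a small sphere, as well as the model map and the cutoff of Section~\ref{subsec:cusps} and the use of convex pieces of least dimension for $C=1$.

Among related works, Danciger--Gu\'eritaud--Kassel \cite{DGK} prove an infinitesimal version of the theorem, and maps to a line or a circle are treated in \cite{FLM} and \cite[App.\,A]{BF}.
The analytic theory of Daskalopoulos--Uhlenbeck \cite{DU} takes the lamination of \cite{Th,GK} as an input.

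\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the classical facts that we use.
In Section~\ref{sec:ext} we prove Theorem~\ref{thm:ext}.
Parts (1), (2), and (4) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:locus}, and part (3) in Section~\ref{sec:lamin}, together with Proposition~\ref{prop:C=1}.
Section~\ref{sec:example}, on which nothing else depends, proves Proposition~\ref{prop:example}.

\section{Preliminary results}\label{sec:prelim}

This section contains only standard material, for which we refer to \cite{BH,Bo}.

\subsection{Convexity and Lipschitz constants}

We view $\HH^n$ as the hyperboloid $\{\langle x,x\rangle=1,\ x_0>0\}$ for the form $\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_ny_n$, so that $\langle x,y\rangle=\cosh d(x,y)$.
The convex hull $\Conv(Y)$ of a set $Y\subset\HH^n$ consists of the points of~$\HH^n$ that are positive linear combinations of points of~$Y$.
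Whether a point $p\notin Y$ lies in $\Conv(Y)$ depends only on the directions from $p$ to the points of~$Y$.
If $Y$ is compact and nonempty, then $\Conv(Y)$ is compact, and there is a unique smallest closed ball containing~$Y$; its center lies in the convex hull of the points of~$Y$ on its boundary.

Let $t\mapsto[a,b]_t$, for $t\in[0,1]$, parametrize the segment $[a,b]$ at constant speed.
Then
\begin{equation}\label{eq:convex}
d\big([a,b]_t,[a',b']_t\big)\leq(1-t)\,d(a,a')+t\,d(b,b').
\end{equation}
When $a=a'$ and $0<t<1$, equality forces $a,b,b'$ to be collinear.
For two maps $f,g$ we define $[f,g]_t$ pointwise.

The function $x\mapsto\Lip_x(f)$ is upper semicontinuous, so $E$ is closed and invariant.
If $N\neq\emptyset$ is closed and convex, then $\Lip(f|_N)\leq\sup_{x\in N}\Lip_x(f)$, and the nearest-point projection $\pi_N$ is $1$-Lipschitz, with $\Lip_x(\pi_N)<1$ for $x\notin N$.

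\subsection{Geometrical finiteness}

The following two facts can be found in \cite{Bo}; the second one is Bieberbach's theorem.

\begin{fact}\label{fact:gf}
Suppose that $j(\Gamma_0)$ is geometrically finite, infinite, and preserves no horoball.
Then the convex hull $N\subset\HH^n$ of its limit set, whose image in~$M$ is the convex core, is nonempty.
Moreover, there is an invariant, locally finite, possibly empty family $\mathcal B$ of disjoint closed horoballs, with finitely many orbits, such that for every $t\geq 0$ the set
\[
N_t:=\{x\in N\mid \dep(x)\leq t\}
\]
has compact image in~$M$.
Here $\dep(x)$ is the distance from $x$ to the complement of $\bigcup_{B\in\mathcal B}B$.
\end{fact}

\begin{fact}\label{fact:bieberbach}
A discrete group of isometries of~$\R^{n-1}$ is finitely generated and virtually abelian, and acts cocompactly on some invariant affine subspace.
\end{fact}

\section{An equivariant Kirszbraun--Valentine theorem for discrete groups}\label{sec:ext}

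In this section we establish our main lemma and deduce Theorem~\ref{thm:ext}.

\subsection{Balanced points}

Let $L\geq 1$ and let $f:X\to\HH^n$ be an $L$-Lipschitz map on a subset $X$ of~$\HH^n$.
For $p\in X$ we set
\[
T_p:=\{x\in X\mid d(f(p),f(x))=L\,d(p,x)\}.
\]
This set is closed in~$X$ and contains~$p$, and $x\in T_p$ if and only if $p\in T_x$.

\begin{definition}
The point $p$ is \emph{balanced by} $x_1,\dots,x_m\in T_p\sm\{p\}$ if $f(p)=\sum t_if(x_i)$ in $\R^{n+1}$ for some $t_i>0$.
It is \emph{balanced} if such points exist, that is, if $f(p)\in\Conv(f(T_p\sm\{p\}))$.
\end{definition}

\begin{lemma}\label{lem:balanced}
If $p$ is balanced by $x_1,\dots,x_m$, then
\begin{enumerate}
\item $p\in\Conv\{x_1,\dots,x_m\}$;
\item $T_p\subset T_{x_i}$ for all~$i$;
\item if $L>1$, then $T_p$ is contained in a geodesic line;
\item if $p\in T_y$ for some $y\in X$, then $p\in\Conv(T_y\sm\{p\})$.
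\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat x:=\exp_p(L\exp_p^{-1}x)$, so that $x=[p,\hat x]_{1/L}$.
By \eqref{eq:convex},
\begin{equation}\label{eq:dilate}
d(f(x),f(y))\leq L\,d(x,y)\leq d(\hat x,\hat y)\qquad\text{for all }x,y\in X.
\end{equation}
Moreover $d(f(p),f(y))=d(p,\hat y)$ for $y\in T_p$.
Hence the vector $v:=\sum t_i\hat x_i$ satisfies
\[
\langle v,p\rangle=\sum_i t_i\langle f(x_i),f(p)\rangle=1,\qquad
\langle v,v\rangle\geq\sum_{i,k}t_it_k\langle f(x_i),f(x_k)\rangle=1 .
\]
Thus $v-p$ lies in~$p^\perp$, where the form is negative definite, and yet $\langle v-p,v-p\rangle\geq 0$.
So $v=p$.
This gives~(1), since $x_i$ and $\hat x_i$ lie in the same direction from~$p$.
For $y\in T_p$ we now have
\[
\sum t_i\langle f(x_i),f(y)\rangle=\langle f(p),f(y)\rangle=\langle p,\hat y\rangle=\sum t_i\langle\hat x_i,\hat y\rangle ,
\]
so both inequalities of \eqref{eq:dilate} are equalities for each pair $(x_i,y)$.
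The first equality gives~(2).
If $L>1$, the second puts $y$ on the line through $p$ and~$x_1$, which gives~(3).
Finally, if $p\in T_y$, then all the $x_i$ lie in~$T_y$ by~(2), and (4) follows from~(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

We may assume that $A$ is closed.
It suffices to extend $\varphi$ to the closed set $X:=A\cup\Gamma_0p$, where $p\notin A$ has trivial stabilizer: we can then repeat this along a dense sequence of points with trivial stabilizer, and conclude by continuity.

For $q\in\HH^n$, let $f_q:X\to\HH^n$ be the equivariant extension of~$\varphi$ with $f_q(p)=q$, and set
\[
R(q,x):=\frac{d(q,f_q(x))}{d(p,x)}\qquad\text{for }x\in X\sm\{p\}.
\]
Fix $a\in A$.
The triangle inequality, applied through $\varphi(a)$ if $x\in A$ and through $\varphi(a)$ and $\varphi(\gamma a)$ if $x=\gamma p$, gives
\begin{equation}\label{eq:far}
R(q,x)\leq C_0+\frac{2\,d(q,\varphi(a))+2C_0\,d(p,a)}{d(p,x)} .
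\end{equation}
Since $p$ is isolated in~$X$, the function $q\mapsto\sup_xR(q,x)$ is finite and Lipschitz.
It is proper because $R(\cdot,a)$ is.
Let $L$ be its minimum, attained at~$q$.
By equivariance $f_q$ is $\max(C_0,L)$-Lipschitz, so we are done if $L\leq C_0$.

Suppose that $L>C_0$, and define the sets $T_x$ using $f_q$ and~$L$.
By \eqref{eq:far}, there is a compact set $Y\subset X\sm\{p\}$ such that $R(q',x)\leq(C_0+L)/2$ whenever $x\notin Y$ and $d(q,q')\leq 1$.
In particular, $T:=T_p\sm\{p\}$ is a nonempty compact subset of~$Y$.

We claim that $p$ is balanced.
If not, let $(q_t)$ be the unit-speed geodesic from $q$ to the nearest point of $\Conv(f_q(T))$.
It makes an acute angle with $[q,f_q(x)]$ for every $x\in T$.
By the first variation formula, $\partial_tR(q_t,x)<0$ at $t=0$ for all $x\in T\cap A$.
The same holds for $x=\gamma p\in T$: both ends of $[q_t,\rho(\gamma)q_t]$ now move, but the second end contributes the derivative of $d(q_t,\rho(\gamma)^{-1}q)$, which is also negative because $\gamma^{-1}p\in T$.
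By continuity, $\partial_tR(q_t,x)<0$ for all small~$t$ and all $x$ in an open neighborhood $U$ of $T$ in~$Y$.
On the compact set $Y\sm U$ we have $R(q,\cdot)<L$.
Hence $\sup_xR(q_t,x)<L$ for small $t>0$, against the choice of~$q$.
This proves the claim.

Now let $y\in T$ be as far from~$p$ as possible.
By Lemma~\ref{lem:balanced}.(4) and the strict convexity of balls, some $x\in T_y$ satisfies $d(x,y)>d(p,y)$.
As $L>C_0$, the points $x$ and~$y$ are not both in~$A$.
So some element of~$\Gamma_0$ takes one of them to~$p$.
It takes the other one to a point of~$T$ which is farther from $p$ than $y$ is, a contradiction.
\qed

\section{The stretch locus}\label{sec:locus}

In this section and the next we work under the hypotheses of Theorem~\ref{thm:main}.
For a map $f\in\F$, the sets $T_p$ and balanced points are defined with $L=C$.

\subsection{Optimal maps}

The following lemma contains Theorem~\ref{thm:main}.(2).

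\begin{lemma}\label{lem:optimal}
There exists $f_0\in\F$ with $E_{f_0}=E$ such that any pair of points whose distance is multiplied by~$C$ under~$f_0$ has the same property under every $f\in\F$.
\end{lemma}

\begin{proof}
Let $(W_i)_{i\geq 1}$ be a basis of nonempty open sets of $\HH^n\times\HH^n$.
For $f\in\F$, set
\[
s_i(f):=C-\sup\Big\{\frac{d(f(x),f(y))}{d(x,y)}\ \Big|\ (x,y)\in W_i,\ x\neq y\Big\}\ \geq 0 .
\]
Choose $f_i\in\F$, with $s_i(f_i)>0$ if this is possible.
Fix $o\in\HH^n$ and $g_0\in\F$, and define $g_i:=[g_{i-1},f_i]_{t_i}$, where $t_i\in(0,2^{-i}]$ is so small that $t_i\,d(g_{i-1}(o),f_i(o))\leq 2^{-i}$.
By \eqref{eq:convex} we have $g_i\in\F$.
Since $d(g_{i-1}(x),g_i(x))\leq 2^{-i}(1+2C\,d(o,x))$, the $g_i$ converge pointwise to some $f_0\in\F$, and \eqref{eq:convex} gives
\[
s_i(f_0)\geq s_i(f_i)\,t_i\prod_{k>i}(1-t_k).
\]
Thus $s_i(f_0)>0$ as soon as $s_i(f)>0$ for some $f\in\F$.
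Apply this to small neighborhoods of $(x,x)$ for $x\notin E_f$, and of $(x,y)$ for $d(f(x),f(y))<C\,d(x,y)$.
\end{proof}

\subsection{Points outside the stretch locus}

\begin{lemma}\label{lem:criterion}
Suppose $C\geq 1$.
Let $p,q\in\HH^n$ and $\eps>0$ be such that $\rho(\gamma)q=q$ whenever $\gamma p=p$, and
\[
d(q,\rho(\gamma)q)\leq C\,d(p,\gamma p)-\eps\qquad\text{whenever }\gamma p\neq p .
\]
Then $p\notin E$.
\end{lemma}

\begin{proof}
Let $U$ be the open ball of radius $\eps/(2C)$ about~$p$.
If $\gamma p\neq p$, then $C\,d(x,y)>d(q,\rho(\gamma)q)$ for all $x\in U$ and $y\in\gamma U$.
So the equivariant map on $\Gamma_0U$ which equals $q$ on~$U$ is well defined and $C$-Lipschitz.
Theorem~\ref{thm:ext} extends it to an element of~$\F$, which is constant near~$p$.
\end{proof}

\begin{corollary}\label{cor:balanced}
If $C\geq 1$, then every $p\in E$ is balanced for every $f\in\F$.
\end{corollary}

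\begin{proof}
Let $B$ be a closed ball about~$p$, of radius $r>0$, which is disjoint from $\gamma B$ whenever $\gamma p\neq p$.
Let $q$ and $r'$ be the center and radius of the smallest ball containing $f(\partial B)$.
If $\gamma p=p$, then $\rho(\gamma)q=q$ by uniqueness.
Otherwise $[p,\gamma p]$ crosses $\partial B$ and $\gamma\partial B$ at points $z$ and~$z'$, and
\[
d(q,\rho(\gamma)q)\leq r'+d(f(z),f(z'))+r'\leq C\,d(p,\gamma p)-2(Cr-r').
\]
Lemma~\ref{lem:criterion} gives $r'\geq Cr$.
As $f(\partial B)$ lies within distance $Cr$ of $f(p)$, we get $r'=Cr$ and $q=f(p)$.
Therefore $f(p)\in\Conv(f(T_p\cap\partial B))$.
\end{proof}

\subsection{Behavior in the cusps}\label{subsec:cusps}

We now prove parts (1) and~(4) of Theorem~\ref{thm:main}.
If $C=0$, then $E=\HH^n$.
We may therefore assume that
\begin{equation}\label{eq:hyp}
C>0,\text{ and $\rho$ is cusp-deteriorating if $C=1$.}
\end{equation}

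\begin{lemma}\label{lem:model}
If $S$ is a subgroup of~$\Gamma_0$ and $j(S)$ preserves a horoball, then there is an $S$-equivariant map $g:\HH^n\to\HH^n$ with $\Lip(g)<C$.
\end{lemma}

\begin{proof}
Let $f\in\F$.
Every element of $j(S)$ has translation length zero, hence so does every element of $\rho(S)$.
By Fact~\ref{fact:bieberbach}, the group $S$ is finitely generated and virtually abelian.
So if all elements of $\rho(S)$ are elliptic, then $\rho(S)$ fixes a point of~$\HH^n$, and we take $g$ constant.

Otherwise $\rho(\gamma)$ is parabolic for some $\gamma\in S$.
Then $\gamma$ has infinite order, so $j(\gamma)$ is parabolic too.
The $k$-th power of a parabolic element moves a given point by $2\log k+O(1)$.
Hence $C\geq 1$, and in fact $C>1$ by \eqref{eq:hyp}.
The virtually abelian group $\rho(S)$ preserves the fixed point of $\rho(\gamma)$.
Thus, in suitable upper half-space coordinates $(a,b)\in\R^{n-1}\times\R_{>0}$ at the source and at the target, $j(S)$ and $\rho(S)$ preserve~$b$ and act on~$a$ by Euclidean isometries.

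Let $V\subset\R^{n-1}$ be an affine subspace on which $j(S)$ acts cocompactly, and for $a\in V$ let $\bar f(a)\in\R^{n-1}$ be the first coordinate of $f(a,1)$.
For the Euclidean metrics, $\bar f$ is locally Lipschitz and $S$-equivariant, hence $K$-Lipschitz for some $K>0$.
Extend it to~$\R^{n-1}$ by precomposing with the orthogonal projection onto~$V$.
Then $g(a,b):=(\bar f(a),Kb)$ is $S$-equivariant, and $1$-Lipschitz for the metric $(|da|^2+db^2)/b^2$.
\end{proof}

By Lemma~\ref{lem:model} and the minimality of~$C$, the group $j(\Gamma_0)$ preserves no horoball.
It is infinite since $C>0$.
So Fact~\ref{fact:gf} applies, and we use its notation.
Applying Lemma~\ref{lem:model} to the stabilizer of one horoball in each orbit, we find $c\in[0,C)$ and $c$-Lipschitz maps $g_B:\HH^n\to\HH^n$, for $B\in\mathcal B$, such that $g_{\gamma B}(\gamma x)=\rho(\gamma)g_B(x)$.
Let $f:=f_0$ be given by Lemma~\ref{lem:optimal}.
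Since $N_1$ has compact image, there exists $D\geq 0$ such that
\[
d(f(x),g_B(x))\leq D\qquad\text{for all }B\in\mathcal B\text{ and }x\in N_1\cap B .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}.(1)]
Suppose that $E=E_f$ is empty.
By upper semicontinuity, there exists $C'\in[c,C)$ with $\Lip_x(f)\leq C'$ for all $x\in N_1$.
Let $\psi:=\min(1,\dep)$, a $1$-Lipschitz function, and let $0<\eps<1$.
Define an equivariant map by $f_\eps(x):=[f(x),g_B(x)]_{\eps\psi(x)}$ on each $B\in\mathcal B$, and $f_\eps:=f$ elsewhere.
By \eqref{eq:convex} and the identity $d([a,b]_s,[a,b]_t)=|s-t|\,d(a,b)$,
\[
\Lip_x(f_\eps)\leq
\begin{cases}
C'+\eps D&\text{if }x\in N_1,\\
(1-\eps)C+\eps c&\text{if }x\in N\sm N_1 .
\end{cases}
\]
For small~$\eps$, the equivariant map $f_\eps\circ\pi_N$ has Lipschitz constant $<C$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(4)]
The map $f\circ\pi_N$ belongs to~$\F$ and has stretch locus in~$N$, so $E\subset N$.
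As $E$ is closed and invariant, it remains to show that a point $p\in N\cap B$ of depth $t>D/(C-c)$ is not in~$E$.
We apply Lemma~\ref{lem:criterion} with $q:=g_B(p)$.

If $\gamma B=B$, then $d(q,\rho(\gamma)q)\leq c\,d(p,\gamma p)$.
This is of the required form, because the nonzero values of $d(p,\gamma p)$ are bounded away from~$0$.
If $\gamma B\neq B$, then the segment $[p,\gamma p]\subset N$ leaves $B$ at a point~$z$ and later enters $\gamma B$ at a point~$z'$.
Passing through $g_B(z)$, $f(z)$, $f(z')$, and $g_{\gamma B}(z')$, we obtain
\begin{align*}
d(q,\rho(\gamma)q)&\leq c\,d(p,z)+D+C\,d(z,z')+D+c\,d(z',\gamma p)\\
&\leq C\,d(p,\gamma p)-2\big((C-c)t-D\big).\qedhere
\end{align*}
\end{proof}

\section{Maximally stretched laminations}\label{sec:lamin}

In this section we prove Theorem~\ref{thm:main}.(3) and Proposition~\ref{prop:C=1}.
We have $C\geq 1$, and $E\neq\emptyset$ by part~(1).
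We keep the map $f=f_0$ of Lemma~\ref{lem:optimal}.
If $x\in T_p\sm\{p\}$, then by the triangle inequality $f$ multiplies all distances on $[p,x]$ by~$C$; we call such a segment \emph{tight}.
Tight segments lie in $E_f=E$, and are stretched in the same way by every element of~$\F$.
In particular, for $p\in E$ the set $T_p$ is closed, star-shaped about~$p$, and contained in~$E$.

\subsection{The case $C>1$}

Let $p\in E$.
By Corollary~\ref{cor:balanced}, all points of~$T_p$ are balanced.
By Lemma~\ref{lem:balanced}.(3), the set $T_p$ is a closed interval of a line, and by Lemma~\ref{lem:balanced}.(4) it has no endpoint.
So it is a complete line.
For $x\in T_p\sm\{p\}$, the line $T_x$ contains $x$ and~$p$, hence equals~$T_p$.
Thus the lines $T_p$ form a partition of~$E$.
They are exactly the lines on which $f$ multiplies distances by~$C$, which is a closed condition.
Therefore $E$ is a maximally stretched geodesic lamination.
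\qed

\subsection{The case $C=1$}

By a \emph{face} we mean a nonempty closed convex set $F\subset E$ on which $f$ is isometric, and which contains every tight segment having an interior point in~$F$.

\begin{lemma}\label{lem:face}
For $p\in E$, the set $F_p:=\bigcap_{y\in T_p}T_y=\{x\mid T_p\subset T_x\}$ is a face, and $p$ is an interior point of a tight segment.
\end{lemma}

\begin{proof}
The set $F_p$ is closed, and $p\in F_p\subset T_p\subset E$.
If $x,x'\in F_p$, then $x'\in T_p\subset T_x$, so $f$ is isometric on~$F_p$ and on $[x,x']$.
For a point $z=sx+s'x'$ of this segment, we thus have $f(z)=sf(x)+s'f(x')$, whence $\langle f(z),f(y)\rangle=\langle z,y\rangle$ for all $y\in T_p$.
So $F_p$ is convex.
If $z\in F_p$ is interior to a tight segment, then $z$ is balanced by the two endpoints, and these lie in~$F_p$ by Lemma~\ref{lem:balanced}.(2).
So $F_p$ is a face.
Finally, Corollary~\ref{cor:balanced} and Lemma~\ref{lem:balanced}.(1)--(2) give $p\in\Conv(F_p\sm\{p\})$, so $p$ is interior to a segment of~$F_p$.
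\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C=1}]
Let $k$ be the least dimension of a face, and $\LL$ the family of faces of dimension~$k$; it is invariant.
By Lemma~\ref{lem:face}, faces exist and $k\geq 1$.
If some $F\in\LL$ were not the whole $k$-plane that it spans, then its intersection with a supporting hyperplane in that plane would be a face of smaller dimension.
If two distinct members of~$\LL$ met, then their intersection would also be a face of smaller dimension.
So $\LL$ consists of pairwise disjoint $k$-planes.

By continuity, $\overline{\LL}$ is maximally stretched.
Its union is a closed invariant subset of~$E$, so it has compact image by Theorem~\ref{thm:main}.(4).
If $k=n$, then $\overline{\LL}=\{\HH^n\}$.
If $k=n-1$, then the members of~$\overline{\LL}$ are still disjoint, because crossing is an open condition on pairs of hyperplanes.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

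\section{A pair with $C=1$ and no invariant lamination}\label{sec:example}

In this section we prove Proposition~\ref{prop:example}.
The idea is to place a minimal lamination of a surface inside a $4$-dimensional orbifold so that one of its leaves crosses itself.

\subsection{The representations}

Let $H$ be the free group generated by two translations of~$\HH^2$ with perpendicular axes, so long that $H\backslash\HH^2$ is a torus with a funnel and $\cosh d(x,hx)\geq 100$ for all $x\in\HH^2$ and $h\in H\sm\{1\}$.
Let $N_H$ be the convex hull of its limit set.
Let $\lambda\subset N_H$ be the preimage of an irrational measured lamination: every leaf has trivial stabilizer and a dense orbit in~$\lambda$.

By the horocyclic construction of \cite[\S\,10.3]{GK}, which follows \cite{Th}, there are a homomorphism $\chi:H\to\R$ and a $1$-Lipschitz function $u:\HH^2\to\R$, with $u(hx)=u(x)+\chi(h)$, such that $u$ is isometric on each leaf of~$\lambda$ and on no other complete line.
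(Off~$\lambda$, the function $u$ is, up to sign, a Busemann function in a horoball neighborhood of each spike, and it is locally constant elsewhere.)

Identify $\HH^2$ with $P:=\HH^4\cap\{x_2=x_4=0\}$ so that $\ell:=P\cap\{x_3=0\}$ is a leaf of~$\lambda$, and let $p:=(1,0,0,0,0)$.
We normalize $u$ so that the $1$-Lipschitz map
\[
P\ni a\longmapsto a':=(\cosh u(a),\sinh u(a),0,0,0)\in\ell
\]
fixes $\ell$ pointwise.
Let $\Gamma_0:=H*\langle\sigma\rangle$, where $\sigma$ has order two.
Define $j$ and~$\rho$ as follows, the coordinates not mentioned being fixed:
\begin{itemize}
\item $j(h)$ acts on $(x_0,x_1,x_3)$ as $h$ acts on~$P$;
\item $\rho(h)$ acts on $(x_0,x_1)$ as the translation by $\chi(h)$ along~$\ell$, so that $(j(h)a)'=\rho(h)a'$;
\item $j(\sigma)=\rho(\sigma)$ exchanges $x_1$ with~$x_2$ and $x_3$ with~$x_4$.
\end{itemize}

We shall use two remarks.
First, if a vector $w$ satisfies $\langle b,w\rangle\geq 0$ for all $b\in\ell$, then $|w_1|\leq w_0$.
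Second, let $x,x'$ be vectors of the closed future cone with $\langle x,x\rangle=\langle x',x'\rangle$, $x'_3=x'_4=0$, and $x'_0\leq x_0$.
Then $w:=x-x'$ satisfies
\begin{equation}\label{eq:normal}
x_3^2+x_4^2\leq\sum_{i=0}^2|w_i|\,|x_i+x'_i|\leq 2x_0\,(w_0+|w_1|+|w_2|).
\end{equation}
Since $\langle b,a-a'\rangle\geq 0$ for $b\in\ell$ and $a\in P$, these remarks give
\begin{equation}\label{eq:a}
|a_1-a'_1|\leq a_0-a'_0\qquad\text{and}\qquad a_3^2\leq 4a_0(a_0-a'_0).
\end{equation}
For $h\in H\sm\{1\}$, set $\tau(h):=(a_0-a'_0)/(6a_0)$, where $a=j(h)^{-1}p$.
As $a\notin\ell$, we have $\tau(h)>0$ by \eqref{eq:a}.

\subsection{A ping-pong estimate}

We call a pair $(x,x')$ of future null vectors \emph{good} if $x'_3=x'_4=0$ and, with $w:=x-x'$,
\[
|x_1|\leq x_0/6,\qquad |w_1|\leq w_0/6,\qquad |w_2|\leq 3w_0,\qquad x_3^2\leq x_0w_0/36 .
\]
In that case $|x_3|\leq x_0/6$, and $x_4^2\leq 9x_0w_0$ by \eqref{eq:normal}.

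\begin{lemma}\label{lem:pingpong}
If $(x,x')$ is good and $h\in H\sm\{1\}$, then the pair
\[
\big(j(\sigma h)x,\ (1+\tau(h))\,\rho(\sigma h)x'\big)
\]
is good, and $(j(\sigma h)x)_0\geq\frac23\,x_0\cosh d(p,j(h)p)$.
\end{lemma}

\begin{proof}
For $a\in P$, let $\mu:=a_0x_0-a'_0x'_0=(a_0-a'_0)x_0+a'_0w_0$.
This number is at least $(a_0-a'_0)x_0$ and at least $a_0w_0$.
By \eqref{eq:a}, we get $|(a_1-a'_1)x_1+a'_1w_1|\leq\mu/6$ and $|a_3x_3|\leq\mu/3$.
Hence
\begin{equation}\label{eq:pp}
\langle a,x\rangle-\langle a',x'\rangle=\mu-(a_1-a'_1)x_1-a'_1w_1-a_3x_3\geq\mu/2\geq 0 .
\end{equation}
Let $y:=j(h)x$, $y':=\rho(h)x'$, $\eta:=y_0-y'_0$, and $\tau:=\tau(h)$.
Letting $a$ range over $j(h)^{-1}\ell$ in \eqref{eq:pp}, we find $|y_1-y'_1|\leq\eta$.
Now take $a=j(h)^{-1}p$, so that $a_0\geq 100$.
Then $y_0=\langle a,x\rangle$ lies between $\frac23a_0x_0$ and $\frac43a_0x_0$, and \eqref{eq:pp} gives
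\[
\eta\geq a_0w_0/2\qquad\text{and}\qquad\eta\geq 3\tau a_0x_0\geq 2\tau y_0 .
\]
Therefore $z:=y-(1+\tau)y'$ satisfies $z_0\geq\eta/2$, and
\begin{align*}
|y_2|&\leq x_0\leq y_0/6, & |z_2|&\leq 3w_0+\tau x_0\leq 7\eta/a_0\leq z_0/6,\\
|z_1|&\leq\eta+\tau y_0\leq 3z_0, & y_4^2&\leq 9x_0w_0\leq 27y_0\eta/a_0^2\leq y_0z_0/36 .
\end{align*}
After applying~$\sigma$, these are the four required inequalities.
\end{proof}

Up to a factor $\sigma$ at either end, any $\gamma\in\Gamma_0$ can be written $h_1\sigma h_2\cdots\sigma h_m$ with $m\geq 0$ and $h_i\in H\sm\{1\}$.
We apply Lemma~\ref{lem:pingpong} repeatedly to the two good pairs $x=x'=(1,0,\pm1,0,0)$, whose average is $(p,p)$.
Averaging the results, we obtain
\begin{align}
\cosh d(p,j(\gamma)p)&\geq\textstyle\prod_i\frac23\cosh d(p,j(h_i)p),\label{eq:qi}\\
\cosh d(p,j(\gamma)p)&\geq\textstyle\cosh d(p,\rho(\gamma)p)\,\prod_i(1+\tau(h_i)),\label{eq:loss}\\
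j(\gamma)p&\in\{x\mid\min(|x_1|,|x_2|)\leq x_0/6\}.\label{eq:cone}
\end{align}

\subsection{Proof of Proposition~\ref{prop:example}}

By \eqref{eq:qi}, we have
\[
d(p,j(\gamma)p)\geq\sum_i\big(d(p,j(h_i)p)-\log 3\big)\geq\frac12\sum_id(p,j(h_i)p).
\]
So $j$ is injective and its orbit map is a quasi-isometric embedding: $j$ is convex cocompact.
By \eqref{eq:loss}, the map $j(\gamma)p\mapsto\rho(\gamma)p$ is well defined and $1$-Lipschitz.
Theorem~\ref{thm:ext} extends it to an equivariant $1$-Lipschitz map $f:\HH^4\to\HH^4$.
On~$N_H$, which contains~$\ell$, any equivariant Lipschitz map stays at bounded distance from $a\mapsto a'$, by cocompactness.
Hence $C=1$ and $f\in\F$.

Suppose that $E$ contains an invariant, maximally stretched lamination, of any dimension.
The lines contained in its leaves form a closed invariant set $\mathcal G$ of lines, on each of which $f$ is isometric.
Their endpoints lie in the limit set, by Theorem~\ref{thm:main}.(4).

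We claim that $\ell\in\mathcal G$.
Take a ray in a line of~$\mathcal G$.
By the Morse lemma, it lies at bounded Hausdorff distance from a sequence $(j(\gamma_k)p)$, where the $\gamma_k$ are the prefixes of an infinite reduced word in $\sigma$ and the generators of~$H$.
As $f$ is isometric on the ray, $d(p,j(\gamma_k)p)-d(p,\rho(\gamma_k)p)$ is bounded.
By \eqref{eq:loss}, each $h\in H\sm\{1\}$ occurs only finitely often between two consecutive letters~$\sigma$.
So the word has arbitrarily long subwords without~$\sigma$.
Translating their midpoints back to~$p$ and passing to a limit, we find a line $(b_t)_{t\in\R}$ of~$\mathcal G$, parametrized by arc length, which lies in~$N_H$.
For a suitable orientation, the nondecreasing function $t\mapsto t-u(b_t)$ is then bounded, so it converges as $t\to+\infty$.
Translating $b_t$ into a fixed compact set by~$H$ and passing to a limit again, we find a line of~$\mathcal G$ on which $u$ is isometric.
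This line is a leaf of~$\lambda$, and its orbit is dense in~$\lambda$, which proves the claim.

Thus $\ell$ and $j(\sigma)\ell$ both belong to~$\mathcal G$.
They cross at~$p$, so they lie in the same leaf, which must contain the plane $\HH^4\cap\{x_3=x_4=0\}$.
But by \eqref{eq:cone}, the ideal point $[\sqrt2:1:1:0:0]$ of this plane is not in the limit set, a contradiction.
\qed

\begin{thebibliography}{DGK}

\bibitem[BF]{BF} M.~Bobb, J.~Farre, \emph{Boundary of Anosov coaffine representations}, arXiv:2610.14897.

\bibitem[Bo]{Bo} B.~H.~Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem[BH]{BH} M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CSS]{CSS} G.~Cavagnari, G.~Savar\'e, G.~E.~Sodini, \emph{Extension of monotone operators and Lipschitz maps invariant for a group of isometries}, arXiv:2305.04678.

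\bibitem[DGK]{DGK} J.~Danciger, F.~Gu\'eritaud, F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, arXiv:1306.2240.

\bibitem[DU]{DU} G.~Daskalopoulos, K.~Uhlenbeck, \emph{Analytic properties of stretch maps and geodesic laminations}, arXiv:2205.08250.

\bibitem[FLM]{FLM} J.~Farre, O.~Landesberg, Y.~Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem[Gu]{Gu} F.~Gu\'eritaud, \emph{Uniform Lipschitz extension in bounded curvature}, arXiv:1911.08186.

\bibitem[GK]{GK} F.~Gu\'eritaud, F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840; arXiv:1307.0250.

\bibitem[Ki]{Ki} M.~D.~Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. 22 (1934), 77--108.

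\bibitem[LS]{LS} U.~Lang, V.~Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem[Sc]{Sc} I.~J.~Schoenberg, \emph{On a theorem of Kirzbraun and Valentine}, Amer. Math. Monthly 60 (1953), 620--622.

\bibitem[Th]{Th} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\bibitem[Va]{Va} F.~A.~Valentine, \emph{Contractions in non-Euclidean spaces}, Bull. Amer. Math. Soc. 50 (1944), 710--713.

\end{thebibliography}

\end{document}
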